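\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2pc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\Ult}[2]{\mathrm{Ult}(#1,#2)}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\QQQ}{\mathbb{Q}}

\title{$\Sigma_1(\omega_1)$-definable well-orderings and Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke, Schindler and Schlicht proved that a measurable cardinal above a Woodin cardinal rules out well-orderings of the reals defined by a $\Sigma_1$-formula with parameter $\omega_1$. We give a short proof of this theorem that uses neither inner model theory nor determinacy. From such a well-ordering, we obtain two Cohen reals that differ in one digit and each of which precedes the other. The method also yields the companion theorems on Bernstein subsets of ${}^{\omega_1}\omega_1$ and on the club filter.
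\end{abstract}

\maketitle

\section{Introduction}

A $\Sigma_1$-formula that mentions $\omega_1$ can ask for an uncountable witness. Such formulas define all $\Sigma^1_3$-sets of reals, and what else they define depends on the large cardinals in the universe.

\begin{definition}
Let $a_0,\ldots,a_n\in\HH{\omega_2}$. We call $X\subseteq\HH{\omega_2}$ \emph{$\Sigma_1(a_0,\ldots,a_n)$-definable} if it consists of the $x\in\HH{\omega_2}$ satisfying $\varphi(a_0,\ldots,a_n,x)$, for some $\Sigma_1$-formula $\varphi$. We call $X$ \emph{$\Delta_1(a_0,\ldots,a_n)$-definable} if both $X$ and its complement in $\HH{\omega_2}$ have such definitions.
\end{definition}

By L\'evy absoluteness, $\varphi$ may be evaluated in $\VV$ or in $\HH{\omega_2}$. Throughout, reals are elements of ${}^\omega2$, well-orderings are strict, and $\omega_1$ without a superscript denotes $\omega_1^\VV$. Our aim is a simpler proof of the following result.

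\begin{theorem}[{L\"ucke--Schindler--Schlicht \cite[Theorems 1.2 and 4.1]{LSS}}]\label{thm:main}
Suppose that some measurable cardinal lies above a Woodin cardinal, and let $a$ be a real. Then the reals have no $\Sigma_1(\omega_1,a)$-definable well-ordering.
\end{theorem}

Holy and L\"ucke \cite{HL} had noted that Woodin's results exclude $\Sigma_1(\omega_1)$-definable well-orderings of $\HH{\omega_2}$ if there is a measurable cardinal above infinitely many Woodin cardinals. Under that stronger hypothesis, L\"ucke and M\"uller \cite[Theorem 1.6]{LM} later excluded such well-orderings of all subsets of $\mathcal{P}(\omega_1)$ of size greater than $\aleph_1$. A Woodin cardinal alone does not suffice for Theorem \ref{thm:main}, as the model $M_1$ shows \cite[Theorem 5.2]{LSS}.

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{LSS}. It first obtains the mice $M_1^\#(A)$ for $A\subseteq\omega_1$ from \cite{MS,St}. It then shows that $\Sigma_1(\omega_1)$-definable sets of reals are $\Sigma^1_3$. This step iterates countable submodels of these mice by the stationary tower, and commutes those iterations with iterations of a measure. Finally, it appeals to $\mathbf{\Sigma}^1_2$-determinacy \cite{Ne} and to the resulting Baire property of $\mathbf{\Sigma}^1_3$-sets.

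The proof below needs no mice, no determinacy, no iterations of a measure and no translation into the projective hierarchy. Apart from basic forcing and $\Sigma^1_1$-absoluteness, it quotes only Rowbottom's partition theorem and Woodin's basic theorem on the stationary tower, on which \cite{LSS} relies as well. Rowbottom's theorem gives a transitive model $N$ that contains $\omega_1$ and has a Woodin cardinal with countable power set. All generic ultrapowers of $N$ compute the supposed well-ordering correctly. We then look at the least Cohen real over $N$ in such an ultrapower, and change one of its digits.

The ingredients are not new. We take from \cite[Lemma 3.3]{LSS} the idea of transferring $\Sigma_1(\omega_1)$-statements to $\VV$ along a generic iteration of length $\omega_1$. The well-foundedness argument in Lemma \ref{lem:wf} is Woodin's \cite[Lemma 3.10]{Wo}, which follows Gaifman's argument for iterated ultrapowers. Changing a digit of a Cohen real goes back to Feferman \cite{Fe}, and generic embeddings were combined with homogeneity arguments to exclude definable pathologies in, for example, \cite{SW}. Our contribution is the observation that these tools give the contradiction directly when they are applied to the model $N$.

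The same model yields the other two theorems of \cite{LSS} that have this hypothesis. A subset of ${}^{\omega_1}\omega_1$ is \emph{perfect} if it is the set of cofinal branches of a nonempty $\sigma$-closed subtree of ${}^{<\omega_1}\omega_1$ in which every node has incomparable extensions. A \emph{Bernstein set} is one that meets every perfect set but includes none.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{LSS}}]\label{thm:second}
Suppose that some measurable cardinal lies above a Woodin cardinal, and let $a$ be a real.
\begin{enumerate}
\item There is no $\Delta_1(\omega_1,a)$-definable Bernstein subset of ${}^{\omega_1}\omega_1$.
\item No $\Delta_1(\omega_1,a)$-definable subset of $\mathcal{P}(\omega_1)$ includes the club filter and is disjoint from the nonstationary ideal.
\end{enumerate}
\end{theorem}

Sections \ref{sec:iter} and \ref{sec:wo} contain the whole proof of Theorem \ref{thm:main}. Section \ref{sec:bern} proves Theorem \ref{thm:second}. Section \ref{sec:ext} recovers two refinements from \cite{LSS}, which allow more parameters and a weaker hypothesis. Section \ref{sec:q} asks about a variant that our argument does not cover.

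\section{Generic iterations of models containing $\omega_1$}\label{sec:iter}

We begin with the two results that we quote.

\begin{theorem}[{Rowbottom, see \cite[Theorem 7.17]{Ka}}]\label{thm:row}
Let $\kappa$ be measurable, let $R$ be a set of size less than $\kappa$, and let $f_n:[\kappa]^{k_n}\to R$ with $k_n<\omega$ for $n<\omega$. Then there is $I\subseteq\kappa$ of size $\kappa$ such that each $f_n$ is constant on $[I]^{k_n}$.
\end{theorem}

The conditions of the \emph{countable stationary tower} $\QQQ_{<\delta}$ are the sets $b\in\VV_\delta$ that are stationary in $\mathcal{P}_{\omega_1}(\bigcup b)$. If $g$ is generic for the tower of a model $N$, then the ultrapower $\Ult{N}{g}$ is formed from the functions in $N$ whose domain belongs to $g$.

\begin{theorem}[{Woodin, see \cite[Section 2.7]{La}}]\label{thm:tower}
Let $N$ be a transitive model of $\ZFC$ in which $\delta$ is Woodin, and let $g$ be $\QQQ^N_{<\delta}$-generic over $N$. Then $\Ult{N}{g}$ is well-founded, and its transitive collapse is an inner model of $N[g]$ containing all reals of $N[g]$. The ultrapower map $j$ is elementary and sends $\omega_1^N$ to $\delta$. Moreover, every $S\subseteq\omega_1^N$ that is stationary in $N$ is a condition, and $S\in g$ implies $\omega_1^N\in j(S)$.
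\end{theorem}

\begin{definition}
A transitive model $N$ of $\ZFC$ with a distinguished Woodin cardinal $\delta$ is \emph{suitable} if $\omega_1\in N$ and $\VV_{\delta+1}^N$ is countable.
\end{definition}

The measurable cardinal is used only in the next lemma.

\begin{lemma}\label{lem:exist}
If $\kappa$ is a measurable cardinal above a Woodin cardinal and $a$ is a real, then there is a suitable $N$ with $a\in N$ and $\langle N,\in,a\rangle\equiv\langle\VV_\kappa,\in,a\rangle$.
\end{lemma}

\begin{proof}
Let $\delta<\kappa$ be Woodin and fix Skolem functions for $\langle\VV_\kappa,\in,a,\delta\rangle$. For each Skolem term $t$, color an increasing tuple $\vec\alpha$ from $\kappa$ by $t(\vec\alpha)$ if this value lies in $\VV_{\delta+1}$, and by $\emptyset$ otherwise. Let $I$ be homogeneous for all these colorings, as in Theorem \ref{thm:row}. The Skolem hull of $I$ contains $\kappa$ many ordinals and only countably many elements of $\VV_{\delta+1}$. Let $N$ be its transitive collapse.
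\end{proof}

Let $N$ be a transitive model of $\ZFC$ in which $\delta$ is Woodin. An \emph{iteration of $N$ of length $\gamma$} is a commuting system of maps $j_{\alpha,\beta}:N_\alpha\to N_\beta$ for $\alpha\leq\beta\leq\gamma$ with the following properties. We have $N_0=N$. Each $j_{\alpha,\alpha+1}$ is the ultrapower map given by an $N_\alpha$-generic filter on $j_{0,\alpha}(\QQQ^N_{<\delta})$. Direct limits are taken at limit stages. The models need not be well-founded, but we identify them with their transitive collapses when they are. Each $j_{0,\alpha}$ is elementary and cofinal in the ordinals.

If $\theta>\delta$ is regular in $N$, then iterations of $\HH{\theta}^N$ are defined in the same way. This structure contains every subset of the tower in $N$ and every function in $N$ from a condition into $\HH{\theta}^N$. By induction on the length, its iterations are therefore exactly the restrictions of the iterations of $N$ to the sets $j_{0,\alpha}(\HH{\theta}^N)$.

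\begin{lemma}\label{lem:wf}
Let $N$ be a transitive model of $\ZFC$ in which $\delta$ is Woodin. If the length of an iteration of $N$ belongs to $N$, then its last model is well-founded.
\end{lemma}

\begin{proof}
A counterexample remains one in every forcing extension of $\VV$, so we may assume that $N$ is countable.

Let $M$ be any countable transitive model of $\ZFC$ with a distinguished Woodin cardinal. Consider triples $\langle\gamma,\theta,\eta\rangle$ of ordinals of $M$ such that $\theta$ is regular in $M$ and exceeds both $\eta$ and the Woodin cardinal. Call such a triple \emph{bad for $M$} if some iteration of $\HH{\theta}^M$ of length $\gamma$ has, in its last model, an infinite descending sequence of ordinals below the image of $\eta$.

\begin{claim*}
Badness is definable over $M$ from the Woodin cardinal, by a formula that does not depend on $M$.
\end{claim*}

\begin{proof}
The iteration and the descending sequence can be coded by one real. Since no model is required to be well-founded, badness is a $\Sigma^1_1$-property of any real coding $\HH{\theta}^M$, the Woodin cardinal, $\gamma$ and $\eta$. If $h$ is generic over $M$ for collapsing $\gamma$ and $\HH{\theta}^M$ to be countable, then $M[h]$ contains such a real and is $\Sigma^1_1$-correct. So the triple is bad if and only if, in $M$, this collapse forces that such an iteration exists.
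\end{proof}

Since iteration maps are cofinal, an iteration of $N$ of length $\gamma\in N$ with an ill-founded last model gives a bad triple for $N$ with first entry $\gamma$. Suppose that there is a bad triple. Let $\langle\gamma,\theta,\eta\rangle$ be the lexicographically least one, and extend a witnessing iteration to an iteration of $N$. By the minimality of $\gamma$, the countable models $N_\alpha$ for $\alpha<\gamma$ are well-founded. Hence $\gamma$ is a limit ordinal, by Theorem \ref{thm:tower}.

The first term of the descending sequence thus has the form $j_{\alpha,\gamma}(\eta')$, where $\alpha<\gamma$ and $\eta'<j_{0,\alpha}(\eta)$. The part of the iteration from $\alpha$ onwards has some length $\gamma'\leq\gamma\leq j_{0,\alpha}(\gamma)$, and it shows that $\langle\gamma',j_{0,\alpha}(\theta),\eta'\rangle$ is bad for $N_\alpha$. This triple is lexicographically smaller than $j_{0,\alpha}(\langle\gamma,\theta,\eta\rangle)$. But the latter is the least bad triple for $N_\alpha$, by the claim and elementarity. This is a contradiction.
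\end{proof}

\begin{lemma}\label{lem:transfer}
Let $N$ be suitable.
\begin{enumerate}
\item The last model of every iteration of $N$ of countable length is suitable.
\item In every iteration of $N$ of length $\omega_1$, the model $N_{\omega_1}$ is well-founded, $j_{0,\omega_1}(\omega_1^N)=\omega_1$, and the ordinals $\omega_1^{N_\alpha}$ for $\alpha<\omega_1$ form a club in $\omega_1$.
\item If $\varphi$ is $\Sigma_1$, $\vec x$ is a tuple of reals of $N$ and $N\models\varphi(\omega_1^N,\vec x)$, then $\varphi(\omega_1,\vec x)$ holds in $\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega_1\in N$, Lemma \ref{lem:wf} shows that all models in (i) and (ii) are well-founded. In particular, they contain $\omega_1$.

(i) In $N$, there are only $|\VV_{\delta+1}|$ many functions from conditions into $\VV_{\delta+1}$. So the image of $\VV^N_{\delta+1}$ is countable after one ultrapower. The same argument applies at each successor step, and countable direct limits preserve countability.

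(ii) The ordinals $\nu_\alpha=\omega_1^{N_\alpha}$ are strictly increasing by Theorem \ref{thm:tower}, and they are countable for $\alpha<\omega_1$ by (i). Each $j_{\alpha,\beta}$ fixes the reals of $N_\alpha$, and hence the ordinals below $\nu_\alpha$. If $\lambda\leq\omega_1$ is a limit, then every ordinal below $\nu_\lambda$ is $j_{\alpha,\lambda}(\xi)=\xi$ for some $\alpha<\lambda$ and $\xi<\nu_\alpha$. Thus $\nu_\lambda=\sup_{\alpha<\lambda}\nu_\alpha$, and in particular $\nu_{\omega_1}=\omega_1$.

(iii) The tower of a suitable model has only countably many dense subsets in that model, so generic filters exist. By (i), we can therefore build an iteration of length $\omega_1$. By (ii), $\varphi(\omega_1,\vec x)$ holds in the transitive model $N_{\omega_1}$, and hence in $\VV$.
\end{proof}

\section{Well-orderings of the reals}\label{sec:wo}

The following lemma is a standard fact about quotient forcing. We include a direct proof.

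\begin{lemma}\label{lem:cohen}
Let $N$ be a transitive model of $\ZFC$, and let $\QQQ\in N$ be a partial order with only countably many subsets in $N$. Let $\dot c\in N$ be a $\QQQ$-name that is forced to be a Cohen real over $N$. Then there is $p\in{}^{<\omega}2$ such that every Cohen real over $N$ extending $p$ equals $\dot c^g$ for some $N$-generic $g\subseteq\QQQ$.
\end{lemma}

\begin{proof}
Say that $q\in\QQQ$ \emph{allows} $s\in{}^{<\omega}2$ if for every $t\supseteq s$, some extension of $q$ forces $t\subseteq\dot c$. This relation belongs to $N$. Every $q$ allows some $s$, since otherwise $\{t\mid q\Vdash t\not\subseteq\dot c\}$ would be a dense set in $N$ that $q$ forces $\dot c$ to avoid. Note also that if $q$ allows $s$ and forces $t\subseteq\dot c$, then $t\subseteq s$.

Fix a condition $q_0$ and a sequence $p=s_0$ that it allows. Let $c\supseteq p$ be Cohen over $N$, and let $D_0,D_1,\ldots$ list the dense open subsets of $\QQQ$ in $N$. Suppose that $q_n$ allows $s_n\subseteq c$. For each $t\supseteq s_n$, some $r\leq q_n$ in $D_n$ forces $t\subseteq\dot c$, and this $r$ allows an extension of $t$. So the sequences allowed by some $r\leq q_n$ in $D_n$ form a set in $N$ that is dense above $s_n$. As $c$ is generic, there is $q_{n+1}\leq q_n$ in $D_n$ that allows some $s_{n+1}\subseteq c$.

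The conditions $q_n$ generate an $N$-generic filter $g$. Every finite $t\subseteq\dot c^g$ is forced into $\dot c$ by some $q_n$, and then $t\subseteq s_n\subseteq c$. Hence $\dot c^g=c$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $N$ be suitable, let $a\in N$ be a real and let $\varphi$ be $\Sigma_1$. Suppose that $\varphi(\omega_1^N,a,\cdot,\cdot)$ defines a well-ordering $\lhd$ of the reals in $N$. Then there are reals $c$ and $d$ such that both $\varphi(\omega_1,a,c,d)$ and $\varphi(\omega_1,a,d,c)$ hold in $\VV$.
\end{lemma}

\begin{proof}
For $g\subseteq\QQQ^N_{<\delta}$ generic over $N$, let $\lhd_g$ be the image of $\lhd$ in $\Ult{N}{g}$. This model is suitable by Lemma \ref{lem:transfer}(i). Applying Lemma \ref{lem:transfer}(iii) to it gives
\begin{equation}\label{eq:correct}
x\lhd_g y\quad\Longrightarrow\quad\varphi(\omega_1,a,x,y).
\end{equation}
By Theorem \ref{thm:tower}, $\lhd_g$ belongs to $N[g]$ and well-orders all reals of $N[g]$. The same theorem shows that $(2^{\aleph_0})^N<\delta$ is countable in $N[g]$, so $N[g]$ contains Cohen reals over $N$. Let $\dot c\in N$ be a name for the $\lhd_g$-least of them, and let $p$ be given by Lemma \ref{lem:cohen}.

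Since $N$ has only countably many reals, there is a Cohen real $c\supseteq p$ over $N$. Obtain $d$ from $c$ by changing one digit beyond $p$. Then $d$ is also a Cohen real over $N$ extending $p$. So there are $N$-generic filters $g$ and $h$ with $c=\dot c^g$ and $d=\dot c^h$. Now $d\in N[g]$, so $c\lhd_g d$ by the choice of $\dot c$. Likewise $c\in N[h]$, so $d\lhd_h c$. The lemma follows from \eqref{eq:correct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be a measurable cardinal above a Woodin cardinal. Suppose that $\varphi$ is $\Sigma_1$ and that $\varphi(\omega_1,a,\cdot,\cdot)$ defines a well-ordering of the reals. Then it does so in $\VV_\kappa$, and hence the model $N$ of Lemma \ref{lem:exist} satisfies the assumptions of Lemma \ref{lem:swap}. This gives two reals each of which precedes the other, a contradiction.
\end{proof}

\section{Bernstein sets and the club filter}\label{sec:bern}

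Call $x\in{}^{\omega_1}2$ \emph{bistationary} if it takes each value on a stationary set. The next proof uses the tree of iterations from \cite[Lemma 4.3]{LSS}, now built over a suitable model.

\begin{lemma}\label{lem:tree}
Let $N$ be suitable, let $a\in N$ be a real and let $\varphi$ be $\Sigma_1$. Suppose that, in $N$, some bistationary $x$ satisfies $\varphi(\omega_1^N,a,x)$. Then the set $X=\{y\in{}^{\omega_1}2\mid\varphi(\omega_1,a,y)\}$ has a perfect subset and, for each $i<2$, an element that takes the value $i$ on a club.
\end{lemma}

\begin{proof}
Using Lemma \ref{lem:transfer}(i), construct models $N_s$ for $s\in{}^{\leq\omega_1}2$ that form an iteration of $N$ along each branch. Writing $x_s$ for the image of $x$ in $N_s$, choose the generic filter that leads from $N_s$ to $N_{s^\frown\langle i\rangle}$ to contain $x_s^{-1}\{i\}$. By Theorem \ref{thm:tower}, $x_{s^\frown\langle i\rangle}$ extends $x_s{}^\frown\langle i\rangle$, and at limit stages $x_s$ is the union of its predecessors. By Lemma \ref{lem:transfer}(ii) and upward absoluteness, $x_z\in X$ for every $z\in{}^{\omega_1}2$. If $z$ is constant with value $i$, then $x_z$ takes the value $i$ on the club of all $\omega_1^{N_{z\restriction\alpha}}$.

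Let $T$ be the tree of all initial segments of the functions $x_s$ for $s\in{}^{<\omega_1}2$. Every node of $T$ has incomparable extensions. If $s$ and $s'$ split at $r$, then $x_s$ and $x_{s'}$ split at $x_r$. So for each $t\in T$ there is a $\subseteq$-least $s(t)$ with $t\subseteq x_{s(t)}$, and $s(t)$ increases with $t$. The union of a chain $C\subseteq T$ is therefore an initial segment of $x_s$, where $s=\bigcup_{t\in C}s(t)$. It follows that $T$ is $\sigma$-closed and that each cofinal branch of $T$ is some $x_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Identify subsets of $\omega_1$ with their characteristic functions, and let $B$ be $\Delta_1(\omega_1,a)$-definable. Either $B$ or its complement has a bistationary element. Let $\varphi$ be a $\Sigma_1$-definition of that set. By Lemmas \ref{lem:exist} and \ref{lem:tree}, the set has a perfect subset and meets both the club filter and the nonstationary ideal. This proves both statements.
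\end{proof}

\section{Parameters and $M_1^\#(A)$}\label{sec:ext}

The two refinements in this section are not needed for the theorems above.

\begin{remark}
The results of \cite{LSS} allow a parameter $A\subseteq\omega_1$ that is $\mathbf{\Sigma}^1_2$ in the codes. This means that $A$ is the set of ordinals with a code $w$ satisfying $\psi(a,w)$, for some $\Sigma^1_2$-formula $\psi$ and real $a$. Let $M$ be any transitive model of $\ZFC^-$ with $a,\omega_1\in M$, and let $\alpha<\omega_1$. By Shoenfield absoluteness, $\alpha\in A$ if and only if $M$ satisfies that $\mathrm{Col}(\omega,\alpha)$ forces $\psi(a,w)$ for some code $w$ of $\alpha$. Thus $\{A\}$ is $\Sigma_1(\omega_1,a)$-definable, and Theorems \ref{thm:main} and \ref{thm:second} already cover such parameters.
\end{remark}

It is also shown in \cite{LSS} that the existence of $M_1^\#(A)$ for all $A\subseteq\omega_1$ suffices. To recover this, we use the following standard facts (see \cite{Sch,St2}). Cutting $M_1^\#(A)$ off at the critical point of its top extender gives a transitive model $Q_A$ of $\ZFC$ that contains $A$ and has a Woodin cardinal. For countable $A$, the mouse $M_1^\#(A)$ is countable, and its linear iterates by the top extender are well-founded. If $A$ is unbounded in $\omega_1=\omega_1^{Q_A}$ and $Y\prec M_1^\#(A)$ is countable with $Y\cap\omega_1=\alpha$, then the transitive collapse of $Y$ is $M_1^\#(A\cap\alpha)$.

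\begin{theorem}
The conclusions of Theorems \ref{thm:main} and \ref{thm:second} hold whenever $M_1^\#(A)$ exists for all $A\subseteq\omega_1$.
\end{theorem}

\begin{proof}
Fix a real $a$ and a bistationary $x$. Using the G\"odel pairing function, view $A\subseteq\omega_1$ as a sequence of $\omega_1$ columns, which we define by recursion. If $\alpha$ is closed under pairing, then $A\cap\alpha$ is determined by the earlier columns. In this case, let column $\alpha$ code a transitive $W_\alpha\prec\HH{\omega_2}$ of size $\aleph_1$ that contains $a$, $x$ and all reals of $M_1^\#(A\cap\alpha)$. Leave the other columns empty.

Every $W_\alpha$ belongs to $Q_A$, so $\omega_1^{Q_A}=\omega_1$ and $x$ is bistationary in $Q_A$. By the last fact above, any finitely many reals of $Q_A$ lie in a single $W_\alpha$. Hence $Q_A$ and $\VV$ satisfy the same $\Sigma_1$-statements about $\omega_1$, $x$ and reals of $Q_A$. In particular, a $\Sigma_1(\omega_1,a)$-formula that holds of $x$ in $\VV$ does so in $Q_A$, and one that well-orders the reals in $\VV$ well-orders the reals in $Q_A$.

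Now collapse a countable elementary submodel of $M_1^\#(A)$ containing $a$, and iterate its top extender $\omega_1+1$ times. The image $N$ of $Q_A$ contains $\omega_1$. The iteration changes nothing below its first critical point, so $N$ is suitable. Since $\langle N,\in,a\rangle\equiv\langle Q_A,\in,a\rangle$, we can use $N$ in place of the model from Lemma \ref{lem:exist} in both proofs.
\end{proof}

\section{An open question}\label{sec:q}

In \cite[Theorem 4.1]{LSS}, the conclusion of Theorem \ref{thm:main} is also derived from a different hypothesis, namely a precipitous ideal on $\omega_1$ together with a measurable cardinal. That proof uses a theorem of Magidor \cite{Ma}. We have not reproved this variant. Our argument needs a Cohen real over $N$ in the generic ultrapower, and we do not see how to get one from a precipitous ideal when the continuum hypothesis fails.

\begin{question}
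Can the proof of Lemma \ref{lem:swap} be adapted to generic ultrapowers by an arbitrary precipitous ideal on $\omega_1$?
\end{question}

\end{document}
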